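\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\DO}{\mathbf{DO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Memb}{\textup{\textsc{Memb}}}
\newcommand{\Dfa}{\textup{\textsc{DfaIsect}}}
\newcommand{\Mon}{\textup{\textsc{MonIsect}}}
\newcommand{\Jle}{\leq_{\mathcal J}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[Exchange monoids]{Exchange monoids: On the failure of dichotomy for membership and intersection over varieties of finite monoids}
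\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a class of finite monoids, the exchange monoids. In these monoids one occurrence of a letter may be moved between two copies of the same context. For a set $P$ of primes, we study the variety of exchange monoids whose subgroups are $P$-groups. Over this variety we determine the complexity of membership in transformation monoids, and of the intersection problems for deterministic automata and for finite monoids. When $P$ is nonempty and efficiently decidable, all of them are complete for nondeterministic polynomial space with running time $e_P(n^{O(1)})$, where $e_P(m)$ is the least common multiple of the numbers up to $m$ with all prime factors in $P$. As a consequence, unless $\NP=\PSPACE$, each of these problems has infinitely many complexities strictly between $\NP$ and $\PSPACE$. This answers negatively the dichotomy question of Fleischer and Kufleitner. We also prove, unconditionally, that straight-line programs of polynomial size suffice as witnesses exactly when $P$ is finite.
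\end{abstract}

\maketitle

\section{Introduction, history and motivation}

Is a given map of a finite set a composite of some other given maps? Do several given automata accept a common word? We study how the complexity of these two questions depends on the variety of finite monoids from which the input is drawn. Precise formulations are in Section 2.

\subsection{History}

Kozen \cite{Ko} showed that both questions are $\PSPACE$-complete. Algebraic restrictions can make them much easier. Membership in permutation groups is decidable in polynomial time \cite{FHL}, and even in $\mathsf{NC}$ \cite{BLS}, while for commutative transformation monoids it is $\NP$-complete \cite{Be}. Beaudry, McKenzie and Th\'erien \cite{BMT} began a classification by varieties. They treated the aperiodic varieties and proved, among other things, that membership is $\PSPACE$-complete for each of them that is not contained in $\DA$.

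Fleischer and Kufleitner \cite{FK} considered arbitrary varieties, and added a third problem, in which the automata are replaced by morphisms to finite monoids. They proved that all three problems are $\PSPACE$-complete for every variety not contained in $\DS$. They also proved that the third problem is $\NP$-complete for every nontrivial subvariety of $\DO$, by showing that a solvable instance has a solution generated by a straight-line program of polynomial size. The varieties contained in $\DS$ but not in $\DO$ remained, and they proposed closing this gap by a dichotomy theorem. A dichotomy for membership has since been found for varieties of inverse semigroups \cite{FSTW}.

\subsection{Motivation}

The monoids in $\DS$ are semilattices of blocks, each block being a nilpotent extension of a completely simple semigroup. The hardness proof in \cite{FK} uses the Brandt monoid, which lies outside $\DS$, to reject a word as soon as a local error occurs in it. Inside $\DS$ this is not available. Errors can still be counted in the groups of the blocks, but only modulo the exponents of those groups. It is therefore natural to expect that the complexity depends on how large an exponent can be assembled from small groups.

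We confirm this for a family of varieties $\E_P\subseteq\DS$, indexed by the sets $P$ of primes. The largest exponent that can be assembled from $P$-groups of order at most $m$ is the number $e_P(m)$ of the abstract. We show that it bounds the length of a shortest witness, and that computations of about this length can be simulated. By varying the density of $P$ we move from $\NP$ to $\PSPACE$ through a dense chain of classes. Thus, unless $\NP=\PSPACE$, the gap left in \cite{FK} cannot be closed by a dichotomy, nor by any finite list of complexities.

Several of our tools are borrowed. The identity defining $\E_P$ is a relative of the one found by Th\'erien and Weiss \cite{TW} for counting factors of words. The upper bound uses the zero-sum theorem of van Emde Boas and Kruyswijk, in the form given in \cite{AGP}. Chinese remaindering in automata goes back to Stockmeyer and Meyer \cite{SM}. Exponentially long self-similar words were used as clocks for partially ordered nondeterministic automata in \cite{KMT}. The diagonalization in Section 5 is Ladner's \cite{La}.

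\subsection{Overview}

Section 2 fixes the terminology and states the results we quote. Section 3 defines exchange monoids and bounds the length of witnesses (Theorem~\ref{short}). Section 4 shows how exchange monoids simulate computations. Section 5 combines the two into a completeness theorem (Theorem~\ref{complete}) and deduces that the dichotomy fails (Corollary~\ref{nodich}). Section 6 shows that the witnesses cannot be compressed, and Section 7 lists two open problems.

\section{Background and Notation}

\subsection{Finite monoids}

Our general reference is \cite{Al}. A \emph{variety} is a class of finite monoids closed under submonoids, homomorphic images and finite direct products. A \emph{subgroup} of a monoid is a subsemigroup which is a group; its identity may be any idempotent. We write $x^\omega$ for the idempotent power of $x$, and $x\Jle y$ when $x\in MyM$. Transformations act on the right, and $[t]$ denotes $\{1,\dots,t\}$.

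A finite monoid is in $\DS$ if its regular $\mathcal D$-classes are subsemigroups. It is in $\DO$ if these subsemigroups are orthodox, and in $\DA$ if they consist of idempotents. The only facts about $\DS$ that we need are the following.

\begin{prp}[see Proposition 2 of \cite{FK}]\label{DS}
For a finite monoid $M$, the following are equivalent.
\begin{enumerate}
\item $M\in\DS$.
\item $(exe)^\omega=e$ whenever $e$ is idempotent and $e\Jle x$.
\item For each idempotent $e$, the set $\{x\in M:e\Jle x\}$ is a submonoid.
\end{enumerate}
\end{prp}

\subsection{Membership and intersection}

\begin{df}
Let $\V$ be a variety.
\begin{itemize}
\item $\Memb(\V)$: given transformations of a finite set which generate a monoid $T\in\V$, and one more transformation, decide whether the latter is in $T$.
\item $\Dfa(\V)$: given deterministic automata over a common alphabet, with transition monoids in $\V$, decide whether some word is accepted by all of them.
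\item $\Mon(\V)$: given monoids $M_j\in\V$ by their tables, morphisms $h_j:\Sigma^*\to M_j$ and subsets $F_j\subseteq M_j$, decide whether some word $u$ satisfies $h_j(u)\in F_j$ for all $j$.
\item $\Mon_1(\V)$: the case of $\Mon(\V)$ in which every $F_j$ is a singleton.
\end{itemize}
We call these \emph{the four problems over $\V$}.
\end{df}

Membership of the monoids in $\V$ is a promise on the input. A problem lies in a complexity class if some language of that class gives the right answer on all inputs which keep the promise. Reductions are polynomial-time many-one reductions, and their outputs must keep the promise.

\begin{prp}[Section 3 of \cite{FK}]\label{red}
For every variety $\V$, $\Mon(\V)$ reduces to $\Dfa(\V)$, and $\Mon_1(\V)$ reduces to $\Memb(\V)$.
\end{prp}

So $\Mon_1(\V)$ reduces to each of the four problems.

\subsection{Sets of primes and complexity classes}

Let $P$ be a set of primes. A \emph{$P$-number} is a positive integer whose prime factors are all in $P$, and a \emph{$P$-group} is a group whose order is a $P$-number. Let $\pi_P(m)$ be the number of primes in $P$ which are at most $m$, and let
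\[
e_P(m)=\operatorname{lcm}\{r\leq m: r\text{ is a $P$-number}\}=\prod_{p\in P,\ p\leq m}p^{\lfloor\log_p m\rfloor}.
\]
We say that $P$ is \emph{feasible} if it is nonempty and whether $p\in P$ can be decided in time polynomial in $p$.

\begin{df}
Let $P$ be nonempty. A language is in $\C_P$ if, for some constant $c$, it is accepted by a nondeterministic Turing machine all of whose runs on inputs of length $n$ use at most $(n+2)^c$ cells and at most $e_P((n+2)^c)$ steps.
\end{df}

\begin{lm}\label{arith}
Let $P$ and $P'$ be nonempty sets of primes.
\begin{enumerate}
\item $m^{\pi_P(m)/2}\leq e_P(m)\leq m^{\pi_P(m)}$.
\item If $p\in P$, then $e_P(ptm)\geq t\,e_P(m)$ for all positive integers $t,m$.
\item $\NP\subseteq\C_P\subseteq\PSPACE$, and $\C_P$ is closed under reductions.
\item If $P\setminus P'$ is finite, then $\C_P\subseteq\C_{P'}$.
\item If $P$ is finite, then $\C_P=\NP$. If $\pi_P(m)\geq m^\varepsilon$ for some $\varepsilon>0$ and all large $m$, then $\C_P=\PSPACE$.
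\end{enumerate}
\end{lm}

\begin{proof}
If $p\leq m$ and $q$ is the largest power of $p$ not exceeding $m$, then $q^2\geq qp>m$. This gives (1). Passing from $m$ to $ptm$ multiplies the $p$-part of $e_P$ by at least $p^{1+\lfloor\log_pt\rfloor}>t$ and decreases no other part, which gives (2).

By (2), a polynomial factor in the running time can be absorbed by increasing $c$. Together with Savitch's theorem this proves (3). It also proves (4), since $e_P(m)\leq m^{|P\setminus P'|}e_{P'}(m)$.

Finally, (1) shows that $e_P$ is polynomially bounded when $P$ is finite, and that $e_P(m)\geq 2^{m^\varepsilon/2}$ for large $m$ in the second case of (5). As a deterministic machine working in polynomial space halts within $2^{n^{O(1)}}$ steps, (5) follows.
\end{proof}

\subsection{Zero-sum sequences}

\begin{thm}[van Emde Boas and Kruyswijk; Theorem 1.1 of \cite{AGP}]\label{zerosum}
Let $A$ be a finite abelian group of exponent $r$. Every sequence of at least $r(1+\ln(|A|/r))$ elements of $A$ has a nonempty subsequence whose product is the identity.
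\end{thm}

\section{Exchange monoids}

Consider the two words
\[
u_1=x\,y_1\,x\,y_2\,x\,y_3\,x\,y_4\,x\qquad\text{and}\qquad u_0=x\,y_1\,x\,y_2\,y_3\,x\,y_4\,x.
\]
The second is the first with the middle occurrence of $x$ deleted.

\begin{df}
An \emph{exchange monoid} is a monoid in $\DS$ which satisfies the identity
\begin{equation}\label{exch}
u_1\,z\,u_0\approx u_0\,z\,u_1.
\end{equation}
We denote by $\E_P$ the class of exchange monoids all of whose subgroups are $P$-groups.
\end{df}

The class $\E_P$ is an intersection of three varieties, hence a variety. If $P$ is feasible, then $M\in\E_P$ can be tested in polynomial time from the table of $M$. Indeed, one checks \eqref{exch} and Proposition~\ref{DS} (2), and then checks that the period of each element is a $P$-number.

Throughout this section an alphabet $\Sigma$ acts on a set $Q$ with $n$ elements, and the resulting transformation monoid $T$ is in $\E_P$. We identify words with the elements of $T$ that they induce. The main step is to show that deletions of well-spaced occurrences of one letter behave like elements of a small abelian group.

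Let $v$ be a word with at least $3t+2$ occurrences of a letter $a$. For $i\in[t]$, the \emph{$i$th site} of $v$ is the $(3i)$th occurrence of $a$. For $I\subseteq[t]$, let $v_I$ be the word obtained from $v$ by deleting the sites with indices in $I$. Thus $v_\emptyset=v$.

\begin{lm}\label{swap}
For all $I,J\subseteq[t]$ and every word $z$, we have $v_I\,z\,v_J=v_{I\cup J}\,z\,v_{I\cap J}$ in $T$. In particular, $v_I\,z\,v_J=v_J\,z\,v_I$.
\end{lm}

\begin{proof}
Let $i\in J\setminus I$. Consider the factor of $v$ which runs from the $(3i-2)$nd to the $(3i+2)$nd occurrence of $a$. It is an instance of $u_1$ with $x=a$, and the $i$th site is the only site in it. So $v_I$ contains this instance of $u_1$, while $v_J$ contains the corresponding instance of $u_0$. By \eqref{exch},
\[
v_I\,z\,v_J=v_{I\cup\{i\}}\,z\,v_{J\setminus\{i\}}.
\]
Repeating this for each $i\in J\setminus I$ gives the first equality. Its right side is symmetric in $I$ and $J$, which gives the second.
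\end{proof}

\begin{lm}\label{effect}
Let $q\in Q$, and suppose that $qvy=q$ for some word $y$. Then there are an abelian $P$-group $A_q$ of order at most $n$ and elements $g_{q,1},\dots,g_{q,t}\in A_q$ such that, for every nonempty $I\subseteq[t]$,
\[
\prod_{i\in I}g_{q,i}=1\quad\text{implies}\quad qv_I=qv.
\]
\end{lm}

\begin{proof}
Put $f_I=v_Iy\in T$, and write $f=f_\emptyset$ and $f_i=f_{\{i\}}$. By Lemma~\ref{swap} we have $f_If_J=f_{I\cup J}f_{I\cap J}$. Hence all the $f_I$ commute, and an induction on $|I|$ gives
\begin{equation}\label{prod}
\prod_{i\in I}f_i=f^{|I|-1}f_I\qquad\text{for nonempty }I.
\end{equation}

Let $e=f^\omega$. Every letter $b$ of $vy$ satisfies $e\Jle b$, and $f_i$ is a product of such letters. By Proposition~\ref{DS} we get $e\Jle f_i$ and $(ef_ie)^\omega=e$. So the elements $h_i=ef_i=ef_ie$ are units of the monoid $eTe$. They commute, and therefore they generate an abelian subgroup $H$ of $T$ with identity $e$. Since $T\in\E_P$, this is a $P$-group.

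The group $H$ acts by permutations on $Qe$. From $qf=q$ follows $qe=q$, so $q\in Qe$. Let $H_q$ be the stabilizer of $q$, put $A_q=H/H_q$, and let $g_{q,i}$ be the image of $h_i$. The order of $A_q$ is the size of the orbit of $q$, so it is at most $n$.

Suppose that $\prod_{i\in I}g_{q,i}=1$. By \eqref{prod},
\[
q=q\prod_{i\in I}h_i=q\,e\,f^{|I|-1}f_I=qf_I=qv_Iy.
\]
Using $qvy=q$ and Lemma~\ref{swap} once more, we obtain
\[
qv_I=q\,v\,y\,v_I=q\,v_I\,y\,v=qv.\qedhere
\]
\end{proof}

\begin{thm}\label{short}
Let $\Sigma$ act on a set $Q$ with $n$ elements and generate a monoid in $\E_P$. Then every word has a subsequence of length at most $5\,|\Sigma|\,n^4e_P(n)$ which induces the same transformation.
\end{thm}

\begin{proof}
Let $w$ be a word which acts differently from each of its proper subsequences. It suffices to bound the length of $w$.

Consider the directed graph on $Q$ with the edges $q\to qb$, where $b\in\Sigma$. For each starting point in $Q$, the path labelled by $w$ passes from one strongly connected component to another at most $n-1$ times. Mark all positions of $w$ at which this happens for some starting point. There are at most $n(n-1)$ marked positions, and they cut the rest of $w$ into at most $n^2$ factors.

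Let $v$ be one of these factors, with $w=w'vw''$. For every $q\in Qw'$, the points $q$ and $qv$ are in the same component. So there is a word $y$, depending on $q$, with $qvy=q$.

Put $t=n^2e_P(n)$, and suppose that some letter occurs at least $3t+2$ times in $v$. Apply Lemma~\ref{effect} to each $q\in Qw'$, and let
\[
A=\prod_{q\in Qw'}A_q,\qquad g_i=(g_{q,i})_{q\in Qw'}\in A.
\]
The order of each $A_q$ is a $P$-number not exceeding $n$, so the exponent of $A$ divides $e_P(n)$. Moreover, $1+\ln|A|\leq 1+n\ln n\leq n^2$. By Theorem~\ref{zerosum} there is a nonempty $I\subseteq[t]$ with $\prod_{i\in I}g_i=1$. Then $qv_I=qv$ for all $q\in Qw'$. Hence the proper subsequence $w'v_Iw''$ acts as $w$ does, a contradiction.

Thus each letter occurs at most $3t+1$ times in each of the factors, and
\[
|w|\leq n^2\bigl(|\Sigma|(3t+1)+1\bigr)\leq 5\,|\Sigma|\,n^4e_P(n).\qedhere
\]
\end{proof}

\begin{cor}\label{upper}
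If $P$ is feasible, then the four problems over $\E_P$ are in $\C_P$.
\end{cor}

\begin{proof}
For $\Dfa$, let $Q$ be the disjoint union of the sets of states. For $\Mon$ and $\Mon_1$, let $Q$ be the disjoint union of the monoids, on which the letters act by right multiplication. In both cases the transformation monoid embeds in a product of members of $\E_P$, so it is in $\E_P$. For $\Memb$ the action is given. Each problem then asks for a word whose action on $Q$ has a property that can be tested in polynomial time.

A machine can compute the bound of Theorem~\ref{short} and guess at most that many letters. It stores only a binary counter and the transformation induced so far. This takes polynomial space, and the time is at most $e_P(n)$ times a polynomial. Lemma~\ref{arith} (2) finishes the proof.
\end{proof}

\section{Meters and simulation}

\subsection{Meters}

We now construct the exchange monoids which will count errors.

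\begin{df}
A \emph{meter} over $\Sigma$ consists of a finite set $W$ with $|W|\geq2$, a set $B\subseteq\Sigma$ of \emph{active} letters, and maps $\tau_b:W\to W$ and $\epsilon_b:W\to\{0,1\}$ for $b\in B$. We require that $\tau_b\tau_{b'}$ is constant for all $b,b'\in B$.

For a positive integer $r$, the meter acts on $W\times\Z$ and on $W\times\Z/r\Z$ by
\[
(w,c)\,b=(w\tau_b,\ c+\epsilon_b(w))\qquad(b\in B),
\]
while the other letters act as the identity. The transformation monoid on $W\times\Z/r\Z$ is the \emph{monoid of the meter modulo $r$}. The second coordinate of $(w,0)u\in W\times\Z$ is the \emph{reading} of the meter on the word $u$, started at $w$.
\end{df}

\begin{lm}\label{meter}
If $r$ is a $P$-number, then the monoid $M$ of a meter modulo $r$ is in $\E_P$, and $|M|\leq(|W|r)^{|W|}$.
\end{lm}

\begin{proof}
Let $\sigma_d$ be the shift $(w,c)\mapsto(w,c+d)$. Every element of $M$ commutes with all shifts, so it is determined by its values on $W\times\{0\}$. This gives the bound on $|M|$.

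Call a word \emph{long} if it has at least two occurrences of active letters. After a long word, the first coordinate does not depend on the starting point. It follows that for long words $u,u'$ and any word $y$ there is a $d$ such that
\begin{equation}\label{shift}
u\,y\,u'=u\,u'\,\sigma_d
\end{equation}
as transformations. Indeed, both $uyu'$ and $uu'$ end with the first coordinate determined by $u'$. What they add to the second coordinate after reading $u$ does not depend on the starting point.

Substitute words for the variables of \eqref{exch}. If the word substituted for $x$ has no active letter, then $u_1$ and $u_0$ act in the same way. Otherwise $xy_1x$ and $xy_4x$ are long, and \eqref{shift} gives $u_1=u_0\sigma_d$ for some $d$. Since shifts commute with $M$, the identity \eqref{exch} holds in both cases.

Let $e\in M$ be idempotent. Suppose first that $e\neq1$. Then $e=e^2$ is induced by a long word, and \eqref{shift} shows that $eMe$ is contained in $\{e\sigma_d:d\in\Z/r\Z\}$. This set is a cyclic group of order $r$ with identity $e$. So $(exe)^\omega=e$ for all $x\in M$, and every subgroup with identity $e$ is a $P$-group.

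Now let $e=1$. No $\tau_b$ is surjective, since $\tau_b^2$ is constant and $|W|\geq2$. So the only permutation in $M$ is the identity, and $1\Jle x$ forces $x=1$. By Proposition~\ref{DS} we conclude that $M\in\DS$, and hence $M\in\E_P$.
\end{proof}

\subsection{Rewriting tasks}

Fix a finite set $\Delta$ with $|\Delta|\geq2$.

\begin{df}
A \emph{rule} on $\Delta^s$ is a triple $(X,\mu,\nu)$, where $X\subseteq[s]$ and $\mu,\nu\in\Delta^X$. It applies to $\gamma\in\Delta^s$ if $\gamma|_X=\mu$, and it then replaces $\gamma|_X$ by $\nu$.

A \emph{task} consists of two tuples $\alpha,\beta\in\Delta^s$ and a set $R$ of rules. We let $R^+$ be $R$ together with two \emph{idle} rules, namely $([s],\alpha,\alpha)$ and the rule with $X=\emptyset$. A \emph{derivation} is a sequence of rules from $R^+$ which can be applied one after another to $\alpha$, and whose result is $\beta$.
\end{df}

A meter can count the places where a rule does not apply, but we only see the count modulo $e_P(m)$. This is enough for words shorter than $e_P(m)$. To exclude longer words we give each letter a level and bound the numbers of letters one level at a time, starting from the top.

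\begin{prp}\label{simulate}
Let $e_P(m)\geq2$ and $k=\lfloor\log_2e_P(m)\rfloor$. For a given task, put $\Sigma=R^+\times[k]$. Then there are transformation monoids $M_j\in\E_P$, morphisms $h_j:\Sigma^*\to M_j$ and transformations $\theta_j$ with the following properties.
\begin{enumerate}
\item If the task has a derivation of length at most $2^k-2$, then some word $u$ satisfies $h_j(u)=\theta_j$ for all $j$.
\item If $h_j(u)=\theta_j$ for all $j$, then the first components of the letters of $u$ form a derivation.
\end{enumerate}
Given the task and the primes of $P$ up to $m$, all these objects, including the tables of the $M_j$, can be computed in time polynomial in $m$ and the size of the task.
\end{prp}

\begin{proof}
The second component of a letter will be called its \emph{level}. We write $\langle\varphi\rangle$ for $1$ if $\varphi$ is true, and for $0$ otherwise. We use two kinds of meters, each with a target.

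\emph{The meter of level $\ell\in[k]$.} Here $W=\{0,1,2\}$, and the active letters are those of level at least $\ell$. For a letter $b$ of level greater than $\ell$, both $\tau_b$ and $\epsilon_b$ are constantly $0$. For a letter $b$ of level $\ell$, put
\[
w\tau_b=\min(w+1,2),\qquad\epsilon_b(w)=\langle w=1\rangle.
\]
Any product of two of the maps $\tau_b$ is constant. The target sends $(w,c)$ to
\[
(1,\ c+\langle w=1\rangle)\ \text{ if }\ell<k,\qquad
(\min(w+1,2),\ c+\langle w=1\rangle)\ \text{ if }\ell=k.
\]

\emph{The meter of cell $i\in[s]$.} Here $W=\Delta$, and a letter $b$ with rule $(X,\mu,\nu)$ is active if $i\in X$. In that case $\tau_b$ is constantly $\nu(i)$, and $\epsilon_b(w)=\langle w\neq\mu(i)\rangle$. The target sends $(w,c)$ to
\[
(\beta(i),\ c+\langle w\neq\alpha(i)\rangle).
\]

For each prime $p\in P$ with $p\leq m$, take the monoids of all these meters modulo $p^{\lfloor\log_pm\rfloor}$. These are the $M_j$. The $h_j$ are the natural morphisms, and the $\theta_j$ are the targets. The moduli are pairwise coprime, and their product is $e_P(m)\geq2^k$. By Lemma~\ref{meter}, each $M_j$ is in $\E_P$ and has size polynomial in $m$. Since $k\leq m\log_2m$, the construction takes polynomial time.

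To prove (1), pad the derivation with idle rules, so that it has length exactly $2^k-1$ and begins with $([s],\alpha,\alpha)$. Give its $a$th rule the level $\ell$, where $2^{\ell-1}$ is the largest power of $2$ dividing $a$. Let $u$ be the resulting word.

The letters active in the meter of level $\ell$ stand at the multiples of $2^{\ell-1}$. They alternate between level $\ell$ and higher levels, beginning and ending with level $\ell$, and for $\ell=k$ there is just one of them. So only the first of them can change the second coordinate, and $u$ induces the target.

In the meter of cell $i$, the first letter of $u$ adds $\langle w\neq\alpha(i)\rangle$ to the second coordinate. From then on, the first coordinate is the current content of cell $i$. Every rule applies when it is used, so nothing more is added, and the first coordinate ends as $\beta(i)$. This proves (1).

To prove (2), let $u$ induce all the targets. By the Chinese remainder theorem, the following readings on $u$ are divisible by $e_P(m)$: that of each level meter started at $0$, and that of the meter of cell $i$ started at $\alpha(i)$.

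Let $N_\ell$ be the number of letters of $u$ of level at least $\ell$. We show by downward induction that
\[
N_\ell\leq2^{k+1-\ell}-1.
\]
This holds for $\ell=k+1$. Let $\ell\leq k$. The letters of level greater than $\ell$ cut $u$ into $N_{\ell+1}+1\leq2^{k-\ell}$ gaps, some of them possibly empty. The reading of the meter of level $\ell$, started at $0$, is the number of gaps with at least two letters of level $\ell$. This number is smaller than $e_P(m)$ and divisible by it, so it is zero. Hence $N_\ell\leq2N_{\ell+1}+1$, which completes the induction.

In particular, $|u|=N_1<e_P(m)$. No reading exceeds $|u|$, so the meter of cell $i$, started at $\alpha(i)$, has reading zero. Thus every rule of $u$ which involves cell $i$ expects there the symbol that was last written there, or $\alpha(i)$ if none was. By the choice of the target, the cell ends with the content $\beta(i)$. As this is true for all $i$, the rules of $u$ form a derivation.
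\end{proof}

\section{Completeness and the failure of dichotomy}

\begin{thm}\label{complete}
If $P$ is feasible, then each of the four problems over $\E_P$ is complete for $\C_P$.
\end{thm}

\begin{proof}
In view of Corollary~\ref{upper} and Proposition~\ref{red}, it remains to reduce an arbitrary $L\in\C_P$ to $\Mon_1(\E_P)$.

We may assume that the machine accepting $L$ has one tape, and that before accepting it erases the tape and moves its head to the first cell. These changes multiply the running time by a polynomial, which is harmless by Lemma~\ref{arith} (2). Let the space bound be $s=(n+2)^c$ and the time bound $e_P(s)$.

Encode a configuration as a tuple in $\Delta^s$, where a symbol of $\Delta$ records a tape symbol and, if the head is on that cell, the state. The set $\Delta$ depends only on the machine. Each move at each position of the head is a rule involving at most two adjacent cells. Let $\alpha$ be the initial configuration on the input $x$, and let $\beta$ be the accepting configuration. The resulting task has a derivation if and only if $x\in L$, and in that case it has one of length at most $e_P(s)$.

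Fix $p\in P$ and put $m=6ps$. By Lemma~\ref{arith} (2), the number $k$ of Proposition~\ref{simulate} satisfies
\[
2^k-2>e_P(m)/2-2\geq3e_P(s)-2\geq e_P(s).
\]
Since $P$ is feasible, we can carry out the construction of that proposition in time polynomial in $n$. Some word induces all the targets if and only if $x\in L$. If each $\theta_j$ lies in $M_j$, we output the instance with $F_j=\{\theta_j\}$. Otherwise $x\notin L$, and we output a fixed negative instance.
\end{proof}

\begin{cor}
The four problems over $\E_P$ are $\NP$-complete if $P$ is finite and nonempty, and $\PSPACE$-complete if $P$ is the set of all primes. In particular, they are $\PSPACE$-complete over $\DS$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{complete} and Lemma~\ref{arith} (5), using Chebyshev's lower bound on the number of primes. The problems are in $\PSPACE$ over every variety, since a word can be guessed letter by letter.
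\end{proof}

Between these two extremes there are quite explicit examples.

\begin{exmpl}\label{example}
Let $P$ consist of the least prime greater than $2^j$, for each $j\geq0$. This set is feasible. By Bertrand's postulate $\pi_P(m)=\log_2m+O(1)$, so $e_P(m)=m^{\Theta(\log m)}$. Hence the four problems over $\E_P$ are complete for nondeterministic time $n^{O(\log n)}$ with polynomial space.

They are neither in $\NP$ nor $\PSPACE$-hard, unless the truth of quantified Boolean formulas of length $n$ is decidable in nondeterministic time $2^{O(\sqrt n)}$. Indeed, if $\C_P=\PSPACE$, then time $n^{O(\log n)}$ suffices. On the other hand, a formula padded to length $N=2^{\lceil\sqrt n\,\rceil}$ can be evaluated in time $N^{O(\log N)}$ and polynomial space. So if $\C_P=\NP$, then nondeterministic time $N^{O(1)}$ suffices.
\end{exmpl}

To refute the dichotomy under the weakest possible assumption, we apply Ladner's delayed diagonalization to the set of primes.

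\begin{thm}\label{dense}
Let $P\subseteq P'$ be feasible, with $\C_P\neq\C_{P'}$. Then there is a feasible set $S$ such that $P\subseteq S\subseteq P'$ and $\C_P\subsetneq\C_S\subsetneq\C_{P'}$.
\end{thm}

\begin{proof}
For a set $S$ of primes, let $K_S$ be the language of all positive instances of $\Mon_1(\E_S)$ which keep the promise. Whether a string $z$ is in $K_S$ can be decided by a fixed algorithm from $z$ and the primes of $S$ up to $|z|$. If $S$ is feasible, then the promise can be tested in polynomial time, so $K_S$ is complete for $\C_S$ by Theorem~\ref{complete}.

Let $\varphi_0,\varphi_1,\dots$ be an effective list of all functions computable in polynomial time. We shall meet the following requirements.
\begin{itemize}
\item Requirement $2i$: the function $\varphi_i$ does not reduce $K_{P'}$ to $K_S$.
\item Requirement $2i+1$: the function $\varphi_i$ does not reduce $K_S$ to $K_P$.
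\end{itemize}
For each requirement, fix a search procedure with an oracle for $S$. It goes through all strings in order, and it halts when it finds one on which the proposed reduction gives the wrong answer. Queries to the oracle are written in unary.

We define a nondecreasing function $g$, with $g(0)=0$, and put
\[
S=P\cup\{p\in P':g(p)\text{ is odd}\}.
\]
Given $g(0),\dots,g(n)$, the value $g(n+1)$ is computed as follows.
\begin{enumerate}
\item[{\bf Step 1.}] List the primes of $S$ up to $n$.
\item[{\bf Step 2.}] Run the search for requirement $g(n)$ for $n$ steps, answering its queries from this list.
\item[{\bf Step 3.}] If it halts, put $g(n+1)=g(n)+1$. Otherwise put $g(n+1)=g(n)$.
\end{enumerate}
The table of $g$ up to $n$ is computed in time polynomial in $n$, so $S$ is feasible.

Suppose that $g$ is eventually constant. Then the search for the corresponding requirement never halts, so the function in that requirement is a correct reduction. If the constant is even, then $S\setminus P$ is finite and $K_{P'}$ reduces to $K_S$. By Lemma~\ref{arith} this gives $\C_{P'}\subseteq\C_S=\C_P$. If the constant is odd, then $P'\setminus S$ is finite and $K_S$ reduces to $K_P$, which gives $\C_{P'}=\C_S\subseteq\C_P$. Both conclusions contradict the assumption.

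So $g$ is unbounded, and all the requirements are met. By the completeness of $K_S$ and $K_P$, this means that $K_{P'}\notin\C_S$ and $K_S\notin\C_P$.
\end{proof}

\begin{cor}\label{nodich}
Assume that $\NP\neq\PSPACE$. Then there is a chain of subvarieties of $\DS$, ordered like the rational numbers, with the following properties.
\begin{enumerate}
\item Membership in each of the varieties is decidable in polynomial time from the multiplication table.
\item Over each of the varieties, the four problems are $\NP$-hard, but they are neither in $\NP$ nor $\PSPACE$-hard.
\item If $\V\subsetneq\V'$ are in the chain, then none of the four problems over $\V'$ reduces to any of the four problems over $\V$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P_0=\{2\}$ and let $P_1$ be the set of all primes, so that $\C_{P_0}=\NP$ and $\C_{P_1}=\PSPACE$. Repeated application of Theorem~\ref{dense} gives feasible sets $P_r$, for the dyadic rationals $0<r<1$, such that both $P_r$ and $\C_{P_r}$ increase strictly with $r$. By Theorem~\ref{complete} and Lemma~\ref{arith} (3), the varieties $\E_{P_r}$ have the stated properties.
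\end{proof}

\section{Compressed witnesses}

A \emph{straight-line program} is a context-free grammar with one production for each variable and no cycles, so that it generates a single word. Its \emph{size} is the total length of the right sides of its productions. Over $\DO$, every solvable instance of $\Mon$ has a solution generated by a program of polynomial size \cite[Theorem 11]{FK}. We show that over $\E_P$ such compression cannot substantially improve on Theorem~\ref{short}. No complexity assumption is needed here.

We use the following fact \cite[Lemma 3]{Ch}: a word generated by a program of size $g$ has at most $g\ell$ distinct factors of length $\ell$.

\begin{thm}\label{slp}
There is a constant $c$ with the following property. For every nonempty set $P$ of primes and every large enough $m$, there is a solvable instance of $\Mon_1(\E_P)$, of size at most $m^c$, such that every straight-line program generating a solution has size at least $e_P(m)/m^c$.
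\end{thm}

\begin{proof}
Fix a deterministic one-tape machine which counts through all binary strings of length $\ell$ and then halts, and which makes one full pass over each string without changing it. It uses $\ell+O(1)$ cells and $O(\ell\,2^\ell)$ steps. Encode its run as a task, as in the proof of Theorem~\ref{complete}, with $\beta$ the halting configuration.

Let $\rho$ be the sequence of rules in this run. A rule records the symbols that it reads, so the passes give $2^\ell$ distinct factors of $\rho$ of length $\ell$. Since the machine is deterministic, every derivation becomes $\rho$ when its idle rules are erased.

Let $k=\lfloor\log_2e_P(m)\rfloor$, and choose the largest $\ell$ for which $|\rho|\leq2^k-2$. Then $\ell\leq k\leq m\log_2m$, and $2^\ell\geq e_P(m)/m^{O(1)}$. By Proposition~\ref{simulate} we obtain a solvable instance of size $m^{O(1)}$, each of whose solutions spells a derivation.

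Take a program of size $g$ which generates a solution. Erasing the letters with idle rules, and forgetting the levels of the others, turns it into a program of size at most $g$ for $\rho$. Therefore $g\ell\geq2^\ell$, and the theorem follows.
\end{proof}

\begin{cor}
The solvable instances of $\Mon_1(\E_P)$ have solutions generated by straight-line programs of polynomial size if and only if $P$ is finite. In that case they have solutions of polynomial length.
\end{cor}

\begin{proof}
By Lemma~\ref{arith} (1), the function $e_P$ is polynomially bounded when $P$ is finite, and grows faster than every polynomial when $P$ is infinite. Now apply Theorems~\ref{short} and~\ref{slp}.
\end{proof}

\section{Concluding remarks}

The complexity of the four problems over $\E_P$ is governed by one arithmetic function, and this is why no dichotomy holds. Our simulation depends on two features of the meters, and each of them suggests a class of varieties where a dichotomy might survive.

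First, a level meter distinguishes one occurrence of a letter from many. This is impossible in a completely regular monoid, where $x^{\omega+1}=x$ and so any factor of a word may be repeated without changing its value.

\begin{prb}
Are the four problems over the variety of all finite completely regular monoids in $\NP$?
\end{prb}

Second, the moduli must grow with the input. In a variety generated by one finite monoid the exponents of the subgroups are bounded, and our construction gives nothing beyond $\NP$. The case of a single monoid is closely related to the subpower membership problem for semigroups, for which see \cite{St}.

\begin{prb}
Let $M\in\DS$ be fixed. Is the intersection problem for morphisms to $M$ always in $\NP$?
\end{prb}

\end{document}
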